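# Sharp bounds and monotonicity for the Lyapunov exponent of the one-way coupled Van der Pol system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Van der Pol oscillator and its Bateman partner form a drive–response system with one parameter $\mu$. For $\mu>0$ the largest Lyapunov exponent $\lambda_{\max}$ of this system equals the rate of attraction of the Van der Pol limit cycle. We prove that
$$\mu<\lambda_{\max}<\frac{3+4\ln 2}{6-4\ln 2}\,\mu$$
for every $\mu>0$, and that neither constant can be improved. We also prove that $\lambda_{\max}$ increases strictly with $\mu$ and that the Floquet multiplier of the cycle decreases strictly. The positive exponent does not signal chaos, since every bounded motion tends to a periodic orbit or to the origin. The response is phase synchronized with the drive for all $\mu>0$.

## 1. Introduction

A self-sustained oscillator is described by its amplitude, its period and the rate at which it recovers from a disturbance. For the oscillator of Van der Pol [1] these quantities are well understood when the motion is nearly harmonic and when it is of relaxation type. Between these regimes there is no small parameter, and exact statements are harder to obtain. The present work concerns the rate of recovery over the whole parameter range.

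Ghosh, Talukdar and Das [2] applied Bateman's doubling [3] to this oscillator and obtained the system
$$\ddot x+\mu f\dot x+x=0,\qquad \ddot y-\mu f\dot y+y=0,\qquad f=x^2-1. \tag{1}$$
From numerical work they reported that $\lambda_{\max}$ changes sign four times as $\mu$ varies, that the system is chaotic where $\lambda_{\max}>0$, and that phase synchronization occurs only for small $\mu$. Shah et al. [4] later developed the Hamiltonian theory of (1) and noticed that $y$ grows for small positive $\mu$.

The exponent in question is tied to the mean of $x^2$ on the limit cycle. Grasman, Verhulst and Shih [5] derived its asymptotic behaviour for small and for large $\mu$. Fantuzzi et al. [6] bounded the equivalent mean energy by sum-of-squares computations at individual values of $\mu$. The cycle is known to be hyperbolic for all $\mu>0$ (see [7]). Sharp estimates uniform in $\mu$ have been sought mainly for the amplitude $A$, following Odani [8]. We shall use
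$$2<A<2.0976\qquad\text{for all }\mu>0. \tag{2}$$
The upper bound is due to Cao and Liu [9]. The lower bound is a recent computer-assisted theorem of Liu and Zhuang [10].

Our main result is that, for every $\mu>0$ and every motion with $x\not\equiv0$,
$$1<\frac{\lambda_{\max}}{\mu}<\frac{3+4\ln2}{6-4\ln2}=1.7886\ldots,\qquad \frac{d\lambda_{\max}}{d\mu}>\frac19 . \tag{3}$$
The two bounds on $\lambda_{\max}/\mu$ are its limits in the two regimes studied in [5]. To our knowledge, neither their validity for all $\mu$ nor the monotonicity has been proved before.

In section 2 we solve the response equation, identify $\lambda_{\max}$, and settle the questions of chaos and synchronization. In section 3 we prove (3) by comparing the outward and inward halves of an oscillation. Section 4 contains concluding remarks.

## 2. One-way coupled system: First integral and phase synchronization

Let $\mu>0$. The drive has a unique limit cycle, which is symmetric about the origin and attracts every nonzero solution [11]. Being hyperbolic, it depends analytically on $\mu$ and attracts exponentially, with asymptotic phase. We write $T$ for its period and $\langle\cdot\rangle$ for the time average on it, and put
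$$m=\langle x^2\rangle,\qquad \Lambda=\mu\langle f\rangle=\mu(m-1)>0. \tag{4}$$
The nonzero Floquet exponent of the cycle is $-\Lambda$, and the corresponding multiplier is $e^{-\Lambda T}$.

The response equation is the adjoint of the linearized drive. Planar equations of this kind are classically solvable by quadratures [12], and here the reduction is short. The energy $H=xy+\dot x\dot y$ is conserved [4]. For a nonzero drive put $R^2=x^2+\dot x^2$ and $\alpha=(\dot xy-x\dot y)/R^2$. Then
$$y-i\dot y=(x-i\dot x)\left(\frac{H}{R^2}+i\alpha\right). \tag{5}$$
From (1) we have $\frac{d}{dt}R^2=-2\mu f\dot x^2$ and $\frac{d}{dt}(\alpha R^2)=-\mu f(\dot xy+x\dot y)$. Together with (5) these give
$$\dot\alpha=\mu f\alpha-HB,\qquad B=\frac{2\mu f x\dot x}{R^4}. \tag{6}$$
For $t\ge0$ the functions $R$, $1/R$ and $B$ are bounded, and $S(t)=\mu\int_0^tf\,dt=\Lambda t+O(1)$. Hence
$$\alpha(t)=Ce^{S(t)}+H\int_t^\infty e^{S(t)-S(s)}B(s)\,ds, \tag{7}$$
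where $C$ is a nonzero linear functional of $(y(0),\dot y(0))$. The last term is bounded and, by dominated convergence, approaches a periodic function.

If $C\ne0$, the vector $(y,\dot y)$ grows like $e^{\Lambda t}$. If $C=0$, the motion tends to a periodic orbit. If $x\equiv0$, the response is a damped linear oscillator. Every bounded motion therefore tends to a periodic orbit or to the origin, and there is no chaos.

Define the phases of drive and response as the arguments of $x-i\dot x$ and $y-i\dot y$. By (5) their difference is $\arg(H/R^2+i\alpha)$. Since $H$ is constant, for a nonzero response this difference stays in an interval of length $\pi$. When $C\neq0$ it tends to $\pm\pi/2$ with error $O(e^{-\Lambda t})$. Thus phase synchronization holds for every $\mu>0$.

We now linearize (1) about a motion with $x\not\equiv0$. Substitution shows that the drive perturbations are $\delta x=e^{-S}\tilde y$, with $\tilde y$ an arbitrary solution of the response equation. They are therefore bounded, together with their derivatives. The perturbation $\delta y$ obeys the response equation with the forcing $2\mu x\dot y\,\delta x=O(e^{\Lambda t})$. By (5) and (6) the propagator of that equation from time $s$ to time $t\ge s$ is $O(e^{\Lambda(t-s)})$. All perturbations are thus $O((1+t)e^{\Lambda t})$, and the rate $\Lambda$ is attained with $\delta x=0$. Consequently
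$$\lambda_{\max}=\Lambda=\mu(m-1). \tag{8}$$

For $\mu<0$, a drive starting inside the now unstable cycle tends to zero. The Wronskian of the response equation is proportional to $e^{S}$, and $S/t\to|\mu|$. Hence $\lambda_{\max}\ge|\mu|/2$ for these motions. The negative exponents listed in [2] therefore do not occur on either side of $\mu=0$.

## 3. Stability Analysis

Let $\mu>0$. In view of (8), the first part of (3) reads
$$2<m<m_\infty,\qquad m_\infty=\frac{9}{6-4\ln2}.$$
Throughout this section a prime denotes $d/dx$, and
$$u=x^2,\qquad U=A^2,\qquad g=\frac fx=x-\frac1x .$$
By (2), $4<U<4.4$. We use the monotone form of l'Hôpital's rule: if two functions vanish at $0$, the second has positive derivative, and the ratio of their derivatives is monotone, then their ratio is monotone in the same sense.

### The two halves of an oscillation

The cycle passes each point $x\in(0,A)$ outward with a speed $v_+(x)$ and inward with a speed $v_-(x)$. Equation (1) and the symmetry of the cycle give
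$$v_\pm'=-\frac{x}{v_\pm}\mp\mu f,\qquad v_+(0)=v_-(0),\qquad v_\pm(A)=0, \tag{9}$$
and hence
$$v_\pm^2=U-u\pm2\mu\int_x^Afv_\pm\,dx. \tag{10}$$
We introduce
$$W=v_++v_-,\quad D=v_+-v_-,\quad P=v_+v_-,\quad r=\frac DW,\quad \rho=\frac WP,\quad \Theta=\frac DP-\mu g .$$
From (9),
$$W'=-x\rho,\qquad D'=x\Theta-\mu f,\qquad P'=-x(2+D\Theta),\qquad r'=\frac{2x\Theta}{W}. \tag{11}$$
In particular $(WD)'=-2\mu fW$, so that
$$Q(x):=\int_x^AfW\,dx=\frac{WD}{2\mu}. \tag{12}$$
The function $Q$ vanishes at $0$ and $A$, increases on $(0,1)$ and decreases on $(1,A)$. Thus $0<r<1$ on $(0,A)$. Also $r(0)=0$, and $r\to0$ at $A$ by (10).

Since $\rho=1/v_++1/v_-$, the time average of a function $\phi$ of $|x|$ is $\frac2T\int_0^A\phi\rho\,dx$. Integration by parts gives $\int u\rho\,dx=\int W\,dx$ and $\int u^2\rho\,dx=3\int uW\,dx$ over $(0,A)$. Using $W=P\rho$ and $Q(0)=0$ we find
$$\langle P\rangle=\langle uP\rangle=m,\qquad \langle u^2\rangle=3m. \tag{13}$$

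We need four facts about the shape of the cycle.

**(a)** *On $(0,A)$ we have $\mu gv_-<1$ and $P>(U-u)/2$. The function $P$ decreases and $W/(U-u)$ increases.*

The first inequality is trivial for $x\le1$. If $\mu gv_-=1$ at some $x>1$, then $v_-'=0$ there and $\mu gv_-$ has positive derivative. It could then never return below $1$, whereas it tends to $0$ at $A$.

It follows that $D\Theta>D^2/P-D/v_-=-D/v_+>-1$. So $P'<-x$, which gives $P>(U-u)/2$. Finally,
$$\left(\ln\frac{W}{U-u}\right)'=-\frac xP+\frac{2x}{U-u}>0 .$$

**(b)** *There is a point $x_0$ with $1.3<x_0<\sqrt3$ such that $\Theta>0$ on $(0,x_0)$ and $\Theta<0$ on $(x_0,A)$. Thus $r$ rises up to $x_0$ and then falls.*

Clearly $\Theta>0$ on $(0,1]$. From (11),
$$\Theta'=\frac xP\left(3+\frac{D^2}{P}\right)\Theta+\mu\left(\frac fP-g'\right).$$
By (a), $f/P-g'$ increases strictly from $-2$ to $+\infty$ on $(1,A)$. After multiplication by a positive integrating factor, $\Theta$ therefore first decreases and then increases on this interval. It takes negative values arbitrarily near $A$, because $r>0$ and $r\to0$. So it has exactly one zero $x_0$, and $f<g'P$ there.

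On $[x_0,A)$, equation (11) gives $P'\ge-2x$ and $D'\le-\mu f$. Hence $P\le U-u$ and $D\ge\mu\int_x^Af\,dx$ there. With $u_0=x_0^2$, the inequality $f<g'P$ yields
$$\frac{u_0(u_0-1)}{u_0+1}<4.4-u_0,$$
so $u_0<3$. The equality $D=\mu gP$ at $x_0$ yields
$$g(x_0)\ge\frac{1}{2(U-u_0)}\int_{u_0}^Ug\,du\ge\frac{1}{2(4-u_0)}\int_{u_0}^4g\,du=\frac{(x_0+1)^2}{3(x_0+2)},$$
where we used that $g$ increases. This simplifies to $x_0^2+x_0\ge3$, so $x_0>1.3$.

**(c)** *The function $r/(U-u)$ increases on $[x_0,A)$.*

On this interval $g(1-r^2)$ increases. Since $fW=-gPW'$ and $4P=(1-r^2)W^2$,
$$Q=\frac14\int_x^Ag(1-r^2)W^2(-W')\,dx\ge\frac1{12}g(1-r^2)W^3=\frac13gPW .$$
By (12) this means $\Theta\ge-D/(2P)$. Hence $(\ln(r/W))'=2x\Theta/D+x/P\ge0$, and (a) completes the argument.

**(d)** *On $(0,1]$ we have $r(x)\le\frac12x(3-u)\,r(1)$. Moreover $D(1)>4\mu/3$.*

On $(0,1)$ the function $D$ increases and $P$ decreases. Hence
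$$\frac{D'}{1-u}=2\mu+\frac{xD}{(1-u)P}$$
increases. So $D/(x-x^3/3)$ increases and exceeds $2\mu$. Since $W$ decreases, both statements follow.

### The lower bound

Equation (13) gives the identity
$$\big\langle(2-u)(P-U+u)\big\rangle=U(m-2). \tag{14}$$
Put
$$z=\frac{r^2}{1-r^2},\qquad G=(1+z)(P-U+u)=\frac{W^2}{4}-(1+z)(U-u).$$
Then $(P-U+u)\rho=4G/W$. Since $(W^2/4)'=-2x(1+z)$, we also have $G'=-(U-u)z'$, and $G(A)=0$. Define
$$K(x)=\int_0^x\frac{2-s^2}{W(s)}\,ds,\qquad \Phi=(U-u)K .$$
The function $K$ is bounded because $W^2\ge4P>2(U-u)$. Its maximum is $K_*=K(\sqrt2)$. Integrating (14) by parts we obtain
$$TU(m-2)=8\int_0^A\Phi\,z'\,dx. \tag{15}$$
By (b), $z$ rises from $0$ to its maximum at $x_0$ and returns to $0$. We use $z$ as the variable of integration on each side. It is then enough to prove that
$$\Phi(a)>\Phi(b)\quad\text{whenever}\quad 0<a<x_0<b<A,\quad r(a)=r(b). \tag{16}$$

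We compare $K$ with
$$K_1(x)=\int_0^x\frac{2-s^2}{4-s^2}\,ds=x-\operatorname{artanh}\frac x2 ,$$
for which
$$K_1(1.2)=1.2-\ln2>0.506,\qquad K_1(\sqrt2)=\sqrt2-\ln(1+\sqrt2)<0.533,$$
and $K_1(\sqrt3)=\sqrt3-\ln(2+\sqrt3)>0$.

By (a) and $U>4$, the ratio $K'/K_1'=(4-u)/W$ decreases on $(0,2)$. Hence $K/K_1$ decreases on $(0,\sqrt2]$. Also $K'\ge2K_1'/W(\sqrt2)$ on both sides of $\sqrt2$, so $K>0$ on $(0,\sqrt3]$. In particular $K(a)>0$.

*Suppose first that $a\ge1.2$.* On $[1.2,\sqrt2]$,
$$\frac{K'}K\le\frac{K_1'}{K_1}<\frac{7/32}{0.506}<\frac{2.4}{2.96}<\frac{2x}{U-u},$$
so $\Phi'<0$. Beyond $\sqrt2$ the function $K$ decreases. There $\Phi$ decreases strictly as long as it is positive, and it stays nonpositive afterwards. This proves (16) in the present case.

*Suppose now that $a<1.2$.* By (c),
$$\frac{\Phi(b)}{(U-u_0)K_*}\le\frac{U-b^2}{U-u_0}\le\frac{r(b)}{r(x_0)}=\frac{r(a)}{r(x_0)}. \tag{17}$$
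Next, $K_1(a)\ge a(9-a^2)/18$. Indeed, $(x/2-K_1)/x^3$ is a series in $x^2$ with positive coefficients, so it suffices to check the inequality at $1.2$, where its right side is $0.504$.

Using $K(a)/K_*\ge K_1(a)/K_1(\sqrt2)$, $u_0>1.69$ and $U<4.4$, we get
$$\frac{\Phi(a)}{(U-u_0)K_*}\ge\frac{4.4-a^2}{2.71}\cdot\frac{a(9-a^2)}{18\times0.533}>\frac{p(a)}{26},\qquad p(a)=a(9-a^2)(4.4-a^2). \tag{18}$$
For $a\le1$ we have
$$p(a)-13a(3-a^2)=a(a^4-0.4a^2+0.6)>0,$$
so (d) gives $p(a)/26>r(a)/r(1)\ge r(a)/r(x_0)$. For $1\le a\le1.2$ the concavity of $\ln p$ gives $p(a)>26$, since $p(1)=27.2$ and $p(1.2)>26.8$.

In both ranges (17) and (18) imply (16). We have proved that $m>2$.

### The upper bound

Here we compare the cycle with its relaxation limit. Let $W_\infty$ equal $4/3$ on $[0,1]$, $\int_x^2f\,dx$ on $[1,2]$, and $0$ on $[2,A]$. Put $Q_\infty=\int_x^AfW_\infty\,dx$. Then $Q_\infty(0)=0$, and $Q_\infty=W_\infty^2/2$ on $[1,2]$.

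On $(1,2)$ we have $(D-\mu W_\infty)'=x\Theta$, so by (b) this difference rises and then falls. It is positive at $1$ by (d), and at $2$ because $A>2$. Hence $D>\mu W_\infty$ on $[1,2]$, and by (12)
$$\left(\ln\frac{Q}{Q_\infty}\right)'=2f\left(\frac1{W_\infty}-\frac\mu D\right)>0\qquad(1<x<2).$$
With $\sigma=Q(1)/Q_\infty(1)$, define $E=Q-\sigma Q_\infty$ and $h=W-\sigma W_\infty$. Then
$$E'=-fh,\qquad E(0)=E(1)=E(A)=0,\qquad E\ge0\ \text{ on }[1,A].$$
On $[0,1]$ the function $h$ decreases strictly and $\int_0^1(1-u)h\,dx=0$. Therefore $h(0)>0$.

Let $k=(m_\infty-u)/x$. Since $\int_1^2ug\,dx=9/4$ and $\int_1^2g\,dx=\frac32-\ln2$, we have $\int_0^AkW_\infty'\,dx=0$. Thus
$$\frac T2(m_\infty-m)=-\int_0^AkW'\,dx=-\int_0^Akh'\,dx. \tag{19}$$
On $(0,1]$ we have $k\ge k(1)>0$, so
$$-\int_0^1kh'\,dx\ge k(1)\,[h(0)-h(1)] .$$
On $(1,A]$ the function $\Upsilon=-k'/f=(u+m_\infty)/(u(u-1))$ decreases, and
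$$-\int_1^Akh'\,dx=k(1)h(1)+\int_1^A\Upsilon E'\,dx=k(1)h(1)-\int_1^A\Upsilon'E\,dx\ge k(1)h(1).$$
The second integration by parts has no boundary term at $1$, because $E=O((x-1)^2)$. Adding the two estimates, we see that (19) is at least $k(1)h(0)>0$. We have proved that $m<m_\infty$.

### Sharpness

As $\mu\to0$, equation (10) and the bound on $A$ show that $v_\pm$ remain bounded and that $v_\pm^2=(U-u)(1+O(\mu))$ uniformly. Then (14) gives $m\to2$.

For large $\mu$, note that $v_-$ decreases by (a), and that $-v_-'\le x+\mu\max(-f,0)$ wherever $v_-\ge1$. Hence $v_-(0)\le1+U/2+2\mu/3$. The function $\rho_1=\rho-\mu g\,\mathbf 1_{(1,2)}$ is positive by (a), and
$$\int_0^Ax\rho_1\,dx=W(0)-\frac{4\mu}3<7 .$$
On $(0,\frac12)$ we have $v_+>v_->\mu\int_{1/2}^1(1-u)\,dx=5\mu/24$. So $\int_0^A\rho_1\,dx$ stays bounded as $\mu\to\infty$, and $m\to m_\infty$. Neither bound can therefore be improved.

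### Dependence on the parameter

We compare nested cycles, an idea taken from Duff's theory of rotated vector fields [13]. Fix $\mu$, and with it $U$. For small $\epsilon>0$ consider
$$\ddot x+\big[\mu f-\epsilon(U-x^2)\big]\dot x+x=0. \tag{20}$$
The variable $x/\beta$ satisfies the Van der Pol equation with parameter $\mu_\epsilon$, where
$$\mu_\epsilon=\mu+\epsilon U,\qquad \beta^2=\frac{\mu+\epsilon U}{\mu+\epsilon}.$$

On the original cycle the added force $\epsilon(U-x^2)\dot x$ has the sign of $\dot x$. The new vector field therefore nowhere points into that cycle. Its closed exterior is forward invariant and so contains the attracting cycle of (20). Marking quantities of the new cycle by $\epsilon$, we conclude that
$$A_\epsilon\ge A,\qquad W_\epsilon(0)\ge W(0),\qquad \rho_\epsilon\le\rho\ \text{ on }(0,A). \tag{21}$$

Let $c$ be either $1$ or the fixed number $m=m(\mu)$, and define
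$$\phi=u-c-\frac\nu3u(u-3),\qquad q=\frac\phi x,\qquad 0<\nu<\nu_c=\frac{U+c}{U(U-1)} .$$
The derivative $q'=1+c/u-\nu f$ decreases and is positive at $A$. So $q$ increases on $(0,A_\epsilon]$ for small $\epsilon$. By (13), $\langle\phi\rangle=m-c\ge0$, and hence $q(A)>0$. Now (21) gives
$$\begin{aligned}\int_0^{A_\epsilon}\phi\rho_\epsilon\,dx&=\int_0^{A_\epsilon}[q-q(A)]\,x\rho_\epsilon\,dx+q(A)W_\epsilon(0)\\&\ge\int_0^{A}[q-q(A)]\,x\rho\,dx+q(A)W(0)=\int_0^A\phi\rho\,dx .\end{aligned}$$
Evaluating both sides by (13) and the scaling, we find
$$T(\mu_\epsilon)\Big\{\big[1-\nu(\beta^2-1)\big]\beta^2m(\mu_\epsilon)-c\Big\}\ge T\,(m-c).$$
Equality holds at $\epsilon=0$. We differentiate there and then let $\nu\to\nu_c$, obtaining
$$m+\mu\frac{dm}{d\mu}+\frac{\mu(m-c)}{T}\frac{dT}{d\mu}\ge\frac{m(2U+c)}{U^2}. \tag{22}$$

It remains to insert $m>2$ and $U<4.4$. The choice $c=m$ gives
$$\frac{d\Lambda}{d\mu}\ge\frac{m(2U+m)}{U^2}-1>\frac{21.6}{19.36}-1>\frac19,$$
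which completes the proof of (3). The choice $c=1$ gives
$$\frac1T\frac{d(\Lambda T)}{d\mu}\ge\frac{m(2U+1)}{U^2}-1>\frac{19.6}{19.36}-1>0 .$$
Hence the Floquet multiplier $e^{-\Lambda T}$ decreases strictly with $\mu$.

## 4. Conclusion

For $\mu>0$ the largest Lyapunov exponent of the one-way coupled system is a strictly increasing function of $\mu$ that lies between the lines $\mu$ and $1.7886\ldots\mu$, and both slopes are optimal. It measures the linear growth of a response whose phase is locked to the drive. This corrects the alternation of chaotic and dissipative ranges reported in [2], and it removes the restriction of synchronization to small $\mu$.

The results also apply to the isolated Van der Pol oscillator. Its cycle becomes more strongly attracting as $\mu$ grows, both per unit time and per period. Multiplying the drive equation by $x$ and averaging gives $\langle\dot x^2\rangle=\langle x^2\rangle$, so the mean energy obeys the sharp bounds
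$$4<\langle x^2+\dot x^2\rangle<\frac{9}{3-2\ln2}\qquad\text{for all }\mu>0 .$$
It is natural to expect that the ratio $\lambda_{\max}/\mu$ itself increases between its two limits. We have not proved this stronger statement.
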